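\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eproof}{{\mbox{\ }~\hfill\mbox{\large $\Box$} \par \vskip 10pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\diag}{\operatorname{diag}}

\title{Flat lowest bands for the periodic magnetic Laplacian with a non-abelian potential in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Sobolev's theorem on absolute continuity of the periodic magnetic Laplacian fails in $\R^3$ for matrix magnetic potentials. Even with an analytic potential and no electric field, the lowest band can be exactly flat and isolated, and it can carry the index of a strong topological insulator. The proofs combine a parity argument for a Dirac system with a construction that turns the Bloch solutions of any periodic system with principal part $-\Delta$ into the ground states of a magnetic Laplacian.
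\end{abstract}

\section{Introduction}

We study the spectrum of the magnetic Laplacian whose potential is a periodic Hermitian matrix function. It describes a quantum particle in a periodic non-abelian gauge field. The basic question is whether such an operator can have an eigenvalue or, equivalently, a flat band. The standard way to exclude eigenvalues is to look at Bloch solutions with a large complex quasimomentum. Thomas \cite{T} introduced this method for electric potentials. Scalar magnetic potentials are much harder. They were treated by Birman and Suslina \cite{BS} in the plane and by Sobolev \cite{So} in all dimensions; see also \cite{KL}. Similar theorems for Dirac operators hold under algebraic restrictions on the matrix potential \cite{D}. We refer to \cite{K1}, \cite{K2} for surveys.

For matrix magnetic potentials the answer is known in even dimensions. In the plane, two Landau Hamiltonians with opposite fields are together gauge equivalent to a periodic operator, and products give all even dimensions. Periodic non-abelian fields also produce the flat bands of twisted bilayer graphene \cite{TKV}, \cite{BEWZ}; see also \cite{PG}. These examples rest on complex analysis or on an integer index, and the index of an elliptic differential operator on a three-dimensional torus is zero. The closest three-dimensional result we know is due to Li and Wu \cite{LW}. They obtain flat topological levels from a linearly growing $SU(2)$ potential and a negative harmonic electric potential. As they point out, their operator has no translation symmetry and no Bloch bands from which to compute a bulk index. Nearly flat and critical flat topological bands of three-dimensional lattice models are constructed in \cite{WF}, \cite{LS}. To our knowledge it has remained open whether Sobolev's theorem extends to matrix potentials in $\R^3$.

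We show that it does not, and that Landau levels exist in periodic gauge fields in $\R^3$. The proof has two steps. First we build a Dirac system with one localized mode per cell and with a symmetry that forces the energy of this mode to vanish at every quasimomentum. The parity principle behind this is the mod 2 index of Atiyah and Singer \cite{AS}; in lattice models with an odd number of sites per cell it gives the flat bands of \cite{MCAF}. The local mode is of Jackiw--Rebbi type \cite{JR}, and we isolate it by the localization method of Witten \cite{W} and Simon \cite{Si}. In the second step we add components and absorb all lower order terms into a gauge field, so that the zero modes become ground states. This step applies to arbitrary systems with principal part $-\Delta$, and we have not found it in the literature.

The results are stated in section 2. The Dirac system is studied in section 3, and the gauge fields are constructed in section 4. Section 5 combines the two to prove the theorems. Section 6 lists some questions that remain open.

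\section{Main results}

Let $D_j=-i\partial_j$. Periodic always means $2\pi\Z^d$-periodic, and analytic means real-analytic. A \emph{gauge field of size $N$} is a $d$-tuple $A=(A_1,\dots,A_d)$ of smooth periodic Hermitian $N\times N$ matrix functions. We consider the self-adjoint operator
\begin{equation}\label{HA}
H_A=\sum_{j=1}^d(D_j+A_j)^2\quad\mbox{in } L^2(\R^d;\C^N).
\end{equation}
For $k\in\R^d$ let $\cH_k$ be the space of locally square integrable vector functions with $u(x+2\pi \ell)=e^{2\pi ik\cdot \ell}u(x)$, $\ell\in\Z^d$. Its norm $\|\cdot\|$ is that of $L^2(\Omega)$, where $\Omega=[-\pi,\pi]^d$. For a periodic differential operator $L$ we write $L(k)$ for its realization in $\cH_k$, and $\cN_k(L)$ for the space of smooth $u\in\cH_k$ with $Lu=0$.

Let $E_1(k)\le E_2(k)\le\dots$ be the eigenvalues of $H_A(k)$. These band functions are continuous on $\R^d/\Z^d$, and the spectrum of $H_A$ is the union of their ranges. The value of a constant band function is an eigenvalue of $H_A$ of infinite multiplicity \cite{K1}.

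\begin{theorem}{\rm(Flat lowest band)}\label{flat}

{\rm(a)} In $\R^3$ there is an analytic gauge field of size $8$ for which $E_1$ is constant.

{\rm(b)} In $\R^3$ there is an analytic gauge field of size $96$ for which $E_1$ is constant and $E_1<\min_k E_2(k)$.

{\rm(c)} For every $d\ge2$ there is a gauge field in $\R^d$ for which the bottom of the spectrum of $H_A$ is an isolated eigenvalue of infinite multiplicity.
\end{theorem}

For $N=1$ the spectrum is absolutely continuous \cite{BS}, \cite{So}. For $d=1$ there are no eigenvalues for any $N$, because the solutions of the equation form a finite-dimensional space. The even-dimensional case of (c) is the known example recalled in the introduction.

By Thomas's argument, an eigenvalue of $H_A$ is an eigenvalue of $\sum(D_j+k_j+A_j)^2$ on the torus for every \emph{complex} $k$. So the bounds at complex quasimomenta on which the scalar theory is built cannot hold for general matrix potentials.

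A \emph{time reversal} is a constant antiunitary map $T$ of $\C^N$ with $T^2=-1$, applied pointwise. Suppose that $d=3$, that $H_A$ commutes with $T$, and that $\lambda$ is an isolated eigenvalue. Then the spaces $\cN_k(H_A-\lambda)$ form a vector bundle over $\R^3/\Z^3$, and $T$ maps the fibre over $k$ to the fibre over $-k$. Such a bundle has a strong Fu--Kane--Mele index $\nu\in\Z_2$ \cite{FKM}. It is invariant under bundle isomorphisms that commute with $T$ \cite{DG}.

\begin{theorem}{\rm(Topological flat band)}\label{top}
In $\R^3$ there are an analytic gauge field and a number $\lambda$ such that $H_A$ commutes with a time reversal,
$$
E_1(k)=E_2(k)=\lambda<\min_{k'}E_3(k')\quad\mbox{for all }k,
$$
and the bundle of ground states has strong index $\nu=1$.
\end{theorem}

This is a periodic counterpart of the Landau levels of \cite{LW}, with bounded coefficients and no electric potential. Theorems \ref{flat}(b) and \ref{top} are deduced from the following general result.

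\begin{theorem}{\rm(Prescribed ground states)}\label{real}
Let $d=3$ and
\begin{equation}\label{L}
L=-\Delta+\sum_{j=1}^3 b_j(x)D_j+b_0(x),
\end{equation}
where $b_0,\dots,b_3$ are arbitrary smooth periodic complex $n\times n$ matrices. Then there are a gauge field $A$ of size $12n$ and a number $\lambda$ such that $H_A\ge\lambda$ and, for every $k\in\R^3$, the map
\begin{equation}\label{jet}
\psi\mapsto(\psi,D_1\psi,D_2\psi,D_3\psi,0,\dots,0)
\end{equation}
is a bijection of $\cN_k(L)$ onto $\cN_k(H_A-\lambda)$.

If the coefficients of $L$ are analytic, so is $A$. If $L$ commutes with a time reversal, then $A$ can be chosen so that $H_A$ commutes with a time reversal and \eqref{jet} intertwines the two.
\end{theorem}

The operator $L$ need not be symmetric or bounded below by zero. For example, every nonempty real Fermi surface of a smooth periodic Schr\"odinger operator in $\R^3$, at any energy, is the set where the lowest band of some $H_A$ of size $12$ attains its minimum.

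\section{Zero modes of a Dirac system}

In sections 3 and 4 we have $d=3$. In this section $C$ denotes positive constants that are independent of $k$ and of the parameter $\mu$.

Let $\sigma_j$ and $\tau_j$ be the Pauli matrices acting in the first and in the second factor of $\C^4=\C^2\otimes\C^2$. Put $Ju=\sigma_2\tau_2\bar u$ and $Pu(x)=u(-x)$. The map $J$ is antiunitary, $J^2=1$, and $J$ anticommutes with all $\sigma_j$, $\tau_j$ and $D_j$. We use the following map, familiar from the lattice Dirac model \cite{QHZ}:
$$
g(x)=\frac{m(x)+i\sum_j\tau_j\sin x_j}{\big(m(x)^2+\sum_j\sin^2x_j\big)^{1/2}},\qquad m(x)=2-\sum_j\cos x_j .
$$
Where all three sines vanish, $m$ is an odd integer, and it is negative only on $2\pi\Z^3$. So $g$ is analytic, periodic and unitary. It commutes with $J$ and with the $\sigma_j$, and $g(-x)=g(x)^{-1}$.

Let $\varphi=1+g$. The matrix $\varphi^*\varphi=\varphi\varphi^*=2+g+g^{-1}$ is scalar and vanishes only on $2\pi\Z^3$. Hence
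\begin{equation}\label{phi}
\varphi(x)=i\,\tau\cdot x+O(|x|^2),\qquad \varphi^*\varphi\ge |x|^2/C\quad\mbox{in }\Omega .
\end{equation}
We introduce the symmetric operators
\begin{equation}\label{S}
S_0=\sum_j\sigma_jD_j,\qquad S=\frac12\,(S_0+g^{-1}S_0\,g)=\sum_j\sigma_j(D_j+a_j),
\end{equation}
where $a_j=\frac12g^{-1}(D_jg)$ is Hermitian and commutes with all $\sigma_l$. For $\mu\ge0$ we define, on functions with values in $\C^8$,
$$
Q_\mu=\begin{pmatrix}S&\mu\varphi^*\\ \mu\varphi&-S_0\end{pmatrix},\qquad
\cI=\begin{pmatrix}-g^{-1}&0\\0&1\end{pmatrix}P .
$$
We let $J$ act on both blocks. The operators $Q_\mu(k)$ are self-adjoint and have compact resolvent.

\begin{lemma}\label{sym}
We have $\cI^2=1$, $\cI J=J\cI$, $JQ_\mu=Q_\mu J$ and $\cI Q_\mu=-Q_\mu\cI$. For every real $k$ the spectrum of $Q_\mu(k)$ is symmetric about zero, including multiplicities.
\end{lemma}

\noindent{\bf Proof}. The map $J$ commutes with $S_0$, $g$ and $P$, hence with $Q_\mu$ and $\cI$. From $PgP=g^{-1}$ we get $\cI^2=1$. Since also $PS_0P=-S_0$,
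$$
g^{-1}PSPg=-\frac12\,g^{-1}(S_0+gS_0g^{-1})g=-S,\qquad
-P\varphi Pg=-(1+g^{-1})g=-\varphi .
$$
These identities and the adjoint of the second one give $\cI Q_\mu\cI^{-1}=-Q_\mu$. Both $\cI$ and $J$ map $\cH_k$ onto $\cH_{-k}$. Therefore $\cI J$ is an antiunitary map of $\cH_k$ onto itself that anticommutes with $Q_\mu(k)$.\eproof

\begin{lemma}\label{one}
If $\mu$ is large enough, then $\dim\cN_k(Q_\mu)=1$ for every $k\in\R^3$. If in addition $2k\in\Z^3$, then $\cI$ is the identity on $\cN_k(Q_\mu)$.
\end{lemma}

\noindent{\bf Proof}. The six matrices
$$
\alpha_j=\begin{pmatrix}\sigma_j&0\\0&-\sigma_j\end{pmatrix},\qquad
\beta_j=\begin{pmatrix}0&-i\tau_j\\ i\tau_j&0\end{pmatrix}
$$
are anticommuting Hermitian involutions. So the operator $\widetilde Q=\sum_j(\alpha_jD_j+\mu x_j\beta_j)$ in $L^2(\R^3;\C^8)$ satisfies
$$
\widetilde Q^2=\sum_j\big(D_j^2+\mu^2x_j^2-i\mu\,\alpha_j\beta_j\big).
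$$
The matrices $i\alpha_j\beta_j$ are commuting Hermitian involutions, and conjugation by $\alpha_j$ changes the sign of the $j$-th one only. Hence their eight joint eigenspaces are one-dimensional. Let $\eta$ be a unit vector on which all three equal $1$. By the theory of the harmonic oscillator, the kernel of $\widetilde Q^2$ is spanned by the unit vector
$$
f(x)=(\mu/\pi)^{3/4}e^{-\mu|x|^2/2}\,\eta,
$$
and the rest of its spectrum lies in $[2\mu,\infty)$.

Choose real, even, smooth periodic functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C\mu^{1/3}$. We require that, in $\Omega$, $\chi_1=1$ for $|x|\le\mu^{-1/3}$ and $\chi_1=0$ for $|x|\ge2\mu^{-1/3}$. On $\Omega\cap\operatorname{supp}\chi_1$ the difference $Q_\mu-\widetilde Q$ is a multiplication operator, and by \eqref{phi} its norm is at most $C(1+\mu|x|^2)\le C\mu^{1/3}$. Let $f_k\in\cH_k$ be equal to $\chi_1f$ in $\Omega$. Then
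\begin{equation}\label{trial}
\|Q_\mu f_k\|\le C\mu^{1/3},\qquad \|f_k\|\to1\quad\mbox{as }\mu\to\infty .
\end{equation}

Let $u$ be in the domain of $Q_\mu(k)$ and orthogonal to $f_k$. Then $\chi_1u$, extended by zero outside $\Omega$, is orthogonal to $f$. Consequently
$$
\|Q_\mu\chi_1u\|\ge\big(\sqrt{2\mu}-C\mu^{1/3}\big)\|\chi_1u\| .
$$
Next write $Q_\mu=Q_0+\mu\Phi$. The matrix $\Phi$ anticommutes with the $\alpha_j$, so $Q_0\Phi+\Phi Q_0$ is a bounded multiplication operator. Since $\Phi^2=\varphi^*\varphi$, \eqref{phi} gives
$$
\|Q_\mu\chi_2u\|^2\ge\big(\mu^{4/3}/C-C\mu\big)\|\chi_2u\|^2 .
$$
Using $\chi_1\nabla\chi_1+\chi_2\nabla\chi_2=0$ we conclude that for large $\mu$
\begin{equation}\label{ims}
\|Q_\mu u\|^2=\sum_{i=1}^2\Big(\|Q_\mu\chi_iu\|^2-\big\|\,|\nabla\chi_i|\,u\big\|^2\Big)\ge\mu\|u\|^2 .
\end{equation}
By \eqref{trial}, \eqref{ims} and the min-max principle, $Q_\mu(k)$ has exactly one eigenvalue in $(-\sqrt\mu,\sqrt\mu)$, counted with multiplicity. By Lemma \ref{sym} this eigenvalue is zero.

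It now follows from \eqref{trial} that the distance from $f_k$ to $\cN_k(Q_\mu)$ is at most $C\mu^{-1/6}$. If $2k\in\Z^3$, the unitary involution $\cI$ preserves $\cH_k$ and acts on the line $\cN_k(Q_\mu)$ as $1$ or $-1$. Since $\chi_1f$ is even and $g=-1+O(|x|)$, we have $\|\cI f_k-f_k\|\le C\mu^{-1/3}$. So the sign is $+1$ for large $\mu$.\eproof

\begin{lemma}\label{weyl}
For every $k\in\R^3$ we have $\cN_k(S)\ne\{0\}$.
\end{lemma}

\noindent{\bf Proof}. Fix $k$ and $\mu_0\ge0$. Choose $\delta>0$ so that $Q_{\mu_0}(k)$ has no nonzero eigenvalue in $[-\delta,\delta]$. For $\mu$ near $\mu_0$ the number of eigenvalues of $Q_\mu(k)$ in $(-\delta,\delta)$ does not change, and by Lemma \ref{sym} the nonzero ones come in pairs. Thus the parity of $\dim\cN_k(Q_\mu)$ is independent of $\mu$. By Lemma \ref{one} it is odd. At $\mu=0$ this says that $\dim\cN_k(S)+\dim\cN_k(S_0)$ is odd. For $k\notin\Z^3$ the second term is zero, which proves the claim for such $k$. The case $k\in\Z^3$ follows by continuity of the eigenvalues of $S(k)$.\eproof

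\section{Gauge fields with prescribed ground states}

Let $\gamma_1,\gamma_2,\gamma_3$ be constant anticommuting Hermitian involutions of $\C^q$. Let $\iota:\C^p\to\C^q$ be the inclusion of a subspace, and put $r_j=\gamma_j\iota$. We consider a first order operator
\begin{equation}\label{R}
R=\sum_{j=1}^3r_jD_j+r_0(x),
\end{equation}
where $r_0$ is a smooth periodic $q\times p$ matrix. Since $r_j^*r_l+r_l^*r_j=2\delta_{jl}$, we have
\begin{equation}\label{RR}
R^*R=\sum_j(D_j+a_j)^2+V,\qquad a_j=\frac12\,(r_j^*r_0+r_0^*r_j),
\end{equation}
with a smooth periodic Hermitian matrix $V$. For $R=S$ these $a_j$ are the ones in \eqref{S}.

The maps $Y\mapsto\gamma_jY\gamma_j$ are three commuting involutions of the space of Hermitian $q\times q$ matrices. Their sum has only odd eigenvalues, so it is invertible. Hence there is a unique Hermitian $M_0(x)$ with $\sum_j\gamma_jM_0\gamma_j=\iota V\iota^*$. For large $\lambda$ the matrix $M=\lambda/3+M_0$ is positive definite, and
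\begin{equation}\label{M}
\sum_jr_j^*Mr_j=V+\lambda .
\end{equation}
We put
\begin{equation}\label{K}
c=M^{1/2},\qquad K=2Mr_0-\sum_j\big(Mr_ja_j+c\,(D_jc)\,r_j\big).
\end{equation}
Finally, let $\cG$ be the real-linear map
$$
\cG(h_1,h_2,h_3)=\sum_jh_jr_j
$$
from triples of Hermitian $q\times q$ matrices to complex $q\times p$ matrices.

\begin{lemma}\label{dil}
Assume that for all large $\lambda$ and all $x$ the matrix $K(x)$ lies in the range of $\cG$. Then there are a number $\lambda$ and a gauge field $A$ of size $p+q$ such that $H_A\ge\lambda$ and
\begin{equation}\label{ker}
\cN_k(H_A-\lambda)=\cN_k(R)\oplus\{0\}\quad\mbox{for all }k\in\R^3 .
\end{equation}
If $r_0$ is analytic, so is $A$.

Suppose moreover that a time reversal $T$ of $\C^q$ preserves $\C^p$, anticommutes with the $\gamma_j$, and satisfies $Tr_0=r_0T$. Then $A$ can be chosen so that $H_A$ commutes with $T\oplus T$.
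\end{lemma}

\noindent{\bf Proof}. Put $z_1=\gamma_1$, $z_2=-\gamma_2$, $z_3=0$, so that $\cG(z_1,z_2,z_3)=0$. As $\lambda\to\infty$, $\sqrt{\lambda/3}\,c^{-1}$ tends to $1$ uniformly. We fix $\lambda$ so large that the assumption holds and, in the matrix norm,
\begin{equation}\label{close}
\Big|\frac\lambda3\,c^{-1}z_jc^{-1}-z_j\Big|\le\frac14\quad\mbox{for all }x\mbox{ and }j .
\end{equation}
Applying a fixed linear right inverse of $\cG$ on its range, we obtain smooth periodic Hermitian matrices $h_j$ with $\sum_jh_jr_j=K$. With a number $s>0$ to be chosen below, define
\begin{equation}\label{A}
y_j=c^{-1}\Big(h_j+\frac{\lambda s}3z_j\Big)c^{-1},\qquad
A_j=\begin{pmatrix}a_j&r_j^*c\\ c\,r_j&y_j\end{pmatrix}.
\end{equation}
These matrices are Hermitian and periodic, and they are analytic when $r_0$ is.

We compute the blocks of $H_A$. By \eqref{RR} and \eqref{M} the upper left block is
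$$
\sum_j(D_j+a_j)^2+\sum_jr_j^*Mr_j=R^*R+\lambda .
$$
Since $\sum_jc\,y_jc\,r_j=K$, the lower left block is
\begin{align*}
&\sum_j\big(c\,r_j(D_j+a_j)+(D_j+y_j)\,c\,r_j\big)\\
&\qquad=2c\sum_jr_jD_j+c^{-1}\Big(K+\sum_j\big(Mr_ja_j+c\,(D_jc)\,r_j\big)\Big)=2cR .
\end{align*}
Therefore
\begin{equation}\label{blocks}
H_A-\lambda=\begin{pmatrix}R^*R&2R^*c\\ 2cR&\sum_j(D_j+y_j)^2+\sum_jc\,r_jr_j^*c-\lambda\end{pmatrix}.
\end{equation}
Using $4\|Ru\|\,\|cv\|\le\frac12\|Ru\|^2+8\|cv\|^2$ we get, for smooth $U=(u,v)\in\cH_k$,
\begin{equation}\label{form}
\langle(H_A-\lambda)U,U\rangle\ge\frac12\|Ru\|^2+\sum_j\|(D_j+y_j)v\|^2-\big(\lambda+8\sup|M|\big)\|v\|^2 .
\end{equation}

For $\xi\in\R^3$ we have the matrix inequality
$$
\sum_j(\xi_j+sz_j)^2=|\xi|^2+2s(\xi_1\gamma_1-\xi_2\gamma_2)+2s^2\ge(|\xi|-s)^2+s^2\ge s^2 .
$$
Expanding $v$ in a Fourier series gives $\sum_j\|(D_j+sz_j)v\|^2\ge s^2\|v\|^2$. By \eqref{close} we have $|y_j-sz_j|\le s/4+C_\lambda$, where $C_\lambda$ does not depend on $s$. So by the triangle inequality
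$$
\Big(\sum_j\|(D_j+y_j)v\|^2\Big)^{1/2}\ge\Big(\frac s2-2C_\lambda\Big)\|v\| .
$$
If $s$ is large enough, \eqref{form} now yields, for all $k$,
$$
\langle(H_A-\lambda)U,U\rangle\ge\frac12\|Ru\|^2+\|v\|^2 .
$$
This proves $H_A\ge\lambda$ and the inclusion $\subset$ in \eqref{ker}. The opposite inclusion is read off from the first column of \eqref{blocks}.

It remains to consider $T$. It anticommutes with $D_j$, $r_j$ and $a_j$, and it commutes with $R$. Hence it commutes with $V$, $M$, $c$ and $K$. So we may replace $h_j$ by $\frac12(h_j-Th_jT^{-1})$ without changing $\sum_jh_jr_j$. After this change $T\oplus T$ anticommutes with each $A_j$, and therefore it commutes with $H_A$.\eproof

We verify the assumption of Lemma \ref{dil} in two cases. In the first one $\cG$ is not onto, and the obstruction vanishes because of the Bianchi identity.

\begin{lemma}\label{bianchi}
The assumption of Lemma \ref{dil} holds for $R=S$, with $p=q=4$ and $\gamma_j=\sigma_j$.
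\end{lemma}

\noindent{\bf Proof}. Let $\Pi_j=D_j+a_j$ and $B_l=i\sum_{j,m}\epsilon_{jml}\Pi_j\Pi_m$. Each $B_l$ is a Hermitian matrix function that commutes with the $\sigma_j$. The Jacobi identity gives $\sum_j[\Pi_j,B_j]=0$.

From $\sigma_j\sigma_m=\delta_{jm}+i\sum_l\epsilon_{jml}\sigma_l$ we get $V=\sum_l\sigma_lB_l$. Since $\sum_j\sigma_j\sigma_l\sigma_j=-\sigma_l$, it follows that $M=\lambda/3-\sum_l\sigma_lB_l$. Formula \eqref{K} becomes
$$
K=\sum_j\big(Ma_j-c\,(D_jc)\big)\sigma_j .
$$
The Hermitian parts of the coefficients contribute an element of the range of $\cG$. As $D_jc$ is anti-Hermitian, the anti-Hermitian part of the $j$-th coefficient is
$$
\frac12[M,a_j]-\frac12(D_jM)=-\frac12[\Pi_j,M]=\frac12\sum_l[\Pi_j,B_l]\,\sigma_l .
$$
These parts contribute
$$
\frac12\sum_j[\Pi_j,B_j]+\sum_m\Big(\frac i2\sum_{j,l}\epsilon_{ljm}[\Pi_j,B_l]\Big)\sigma_m .
$$
The first sum is zero. In the second one the coefficients of $\sigma_m$ are Hermitian, because $[\Pi_j,B_l]$ is anti-Hermitian.\eproof

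In the second case the system is so overdetermined that there is no obstruction at all. Let $\Lambda$ be the exterior algebra of $\C^3$, with its orthonormal basis $e_\omega$, $\omega\subset\{1,2,3\}$. Let $\gamma_j$ be the sum of exterior multiplication by $e_j$ and its adjoint. These are anticommuting Hermitian involutions, and $\gamma_je_\omega=\pm e_{\omega\triangle\{j\}}$, where $\triangle$ is the symmetric difference.

\begin{lemma}\label{onto}
Let $\C^q=\Lambda\otimes\C^n$, and let $\C^p$ be the subspace of forms of degree at most one, so that $q=8n$ and $p=4n$. Then $\cG$ is onto. In particular, the assumption of Lemma \ref{dil} holds for every $r_0$.
\end{lemma}

\noindent{\bf Proof}. Every real-linear functional on the $q\times p$ matrices has the form $Y\mapsto\operatorname{Im}\operatorname{tr}(ZY)$ with a $p\times q$ matrix $Z$. Suppose that it vanishes on the range of $\cG$. Then $\operatorname{tr}(r_jZh)$ is real for all Hermitian $h$, so each $r_jZ$ is Hermitian. Consequently $Z=r_j^*r_jZ=r_j^*Z^*r_j^*$, and $Z$ vanishes on $\ker r_j^*$ for every $j$.

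For each nonempty $\omega$ there is a $j$ such that $\omega\triangle\{j\}$ has at least two elements. For this $j$ we have $e_\omega\otimes\C^n\subset\ker r_j^*$. Thus $Z$ vanishes on all forms of positive degree. The Hermitian matrix $r_jZ$ then has its range in the forms of degree zero, which means that the range of $Z$ lies in $e_j\otimes\C^n$. Taking $j=1$ and $j=2$ gives $Z=0$.\eproof

\section{Proofs of the flat band theorems}

To compute the index in Theorem \ref{top} we use the parity formula of Fu and Kane \cite{FK}.

\begin{lemma}\label{fk}
Consider a Hermitian vector bundle of rank two over $\R^3/\Z^3$. Let $T$ and $\Theta$ be continuous maps of the bundle that send the fibre over $k$ to the fibre over $-k$. Assume that $T$ is antiunitary with $T^2=-1$, that $\Theta$ is unitary with $\Theta^2=1$, and that $T\Theta=\Theta T$. Then at each of the eight points $k\in\{0,\frac12\}^3$ the map $\Theta$ is a scalar $\delta_k=\pm1$, and the strong index satisfies $(-1)^\nu=\prod_k\delta_k$.
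\end{lemma}

\noindent{\bf Proof of Theorem~\ref{real}}.

We use the spaces of Lemma \ref{onto}. For $u=\psi+\sum_je_j\otimes w_j$, where $\psi$ and $w_j$ take values in $\C^n$, let
\begin{align*}
Ru={}&\Big(\sum_j(D_j+b_j)w_j+b_0\psi\Big)+\sum_je_j\otimes(D_j\psi-w_j)\\
&+\sum_{j<l}(e_j\wedge e_l)\otimes(D_jw_l-D_lw_j).
\end{align*}
The principal part of $R$ is $\sum_j\gamma_j\iota D_j$, so $R$ has the form \eqref{R}. Moreover, $Ru=0$ if and only if $w_j=D_j\psi$ and $L\psi=0$. Lemmas \ref{dil} and \ref{onto} provide a gauge field of size $12n$ with $H_A\ge\lambda$, for which \eqref{jet} is a bijection. It is analytic if the coefficients of $L$ are.

If $L$ commutes with a time reversal $T$, then $T$ commutes with $b_0$ and anticommutes with $b_1,b_2,b_3$. Extend it to $\Lambda\otimes\C^n$ by
$$
T(e_\omega\otimes\psi)=(-1)^{|\omega|}e_\omega\otimes T\psi .
$$
The extension preserves $\C^p$, anticommutes with the $\gamma_j$, and satisfies $Tr_0=r_0T$. So the last part of Lemma \ref{dil} applies. Since $D_jT\psi=-TD_j\psi$, the map \eqref{jet} intertwines the two time reversals.\eproof

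\noindent{\bf Proof of Theorem~\ref{flat}}.

(a) Apply Lemmas \ref{dil} and \ref{bianchi} to $R=S$. We obtain an analytic gauge field of size $8$ with $H_A\ge\lambda$. By \eqref{ker} and Lemma \ref{weyl}, $\lambda$ is an eigenvalue of every $H_A(k)$. Hence $E_1\equiv\lambda$.

(b) Fix $\mu$ as in Lemma \ref{one}. The operator $L=Q_\mu^2$ has the form \eqref{L} with $n=8$ and analytic coefficients, and $\cN_k(L)=\cN_k(Q_\mu)$ is one-dimensional. By Theorem \ref{real} we have $E_1(k)=\lambda<E_2(k)$ for all $k$. Since $E_2$ is continuous on a compact torus, its minimum exceeds $\lambda$.

(c) We first recall the planar example. Choose a real $\chi\in C_0^\infty(-\pi,\pi)$ with $\sum_{\ell\in\Z}\chi(t-\pi \ell)^2=1$, and put
$$
\theta_j(x)=\sum_{\ell\in\Z}\chi(x_1-\pi j-2\pi \ell)\,e^{i\ell x_2}\quad(j=0,1),\qquad
W=\begin{pmatrix}\theta_0&\theta_1\\-\bar\theta_1&\bar\theta_0\end{pmatrix}.
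$$
The matrix $W$ is unitary and periodic in $x_2$. It satisfies $W(x_1+2\pi,x_2)=e^{ix_2\tau}W(x)$, where $\tau=\diag(1,-1)$. Therefore
$$
A_1=W^*(D_1W),\qquad A_2=W^*(D_2W)-\frac{x_1}{2\pi}\,W^*\tau W
$$
are periodic. The operator $H_A$ is unitarily equivalent to $D_1^2+(D_2-x_1\tau/2\pi)^2$, which is the direct sum of two Landau Hamiltonians. This settles $d=2$, and (b) settles $d=3$.

If $A'$ and $A''$ are gauge fields in $\R^{d'}$ and $\R^{d''}$, then $A=(A'\otimes1,1\otimes A'')$ is a gauge field in $\R^{d'+d''}$, and $H_A=H_{A'}\otimes1+1\otimes H_{A''}$. The property in (c) passes from the factors to $H_A$. Every $d\ge2$ is a sum of twos and threes, so the proof is finished.\eproof

\noindent{\bf Proof of Theorem~\ref{top}}.

Fix $\mu$ as in Lemma \ref{one} and write $Q=Q_\mu$. The antiunitary involution $J$ preserves the line $\cN_0(Q)$. So this line is spanned by a periodic function $\psi_0$ with $J\psi_0=\psi_0$. By Lemma \ref{one} we also have $\cI\psi_0=\psi_0$, and by elliptic regularity $\psi_0$ is analytic.

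Consider triples $(\psi^1,\psi^2,\phi)$ with values in $\C^8\oplus\C^8\oplus\C^2$. We now let $S_0=\sum_j\sigma_jD_j$ act on $\C^2$-valued functions, and define
$$
X(\psi^1,\psi^2,\phi)=(Q\psi^1,\;Q\psi^2,\;S_0\phi-F),\qquad
F=\begin{pmatrix}\psi_0^*\psi^1\\ \psi_0^*\psi^2\end{pmatrix}.
$$
Here $\psi_0^*\psi^a$ is the pointwise scalar product. The operator $L=X^*X$ has the form \eqref{L} with $n=18$ and analytic coefficients, and $\cN_k(L)=\cN_k(X)$.

We claim that $\dim\cN_k(X)=2$ for all $k$. If $k\notin\Z^3$, then $S_0(k)$ is invertible. So $\psi^1,\psi^2\in\cN_k(Q)$ are arbitrary, and they determine $\phi$. If $k=0$, then $\psi^a=t_a\psi_0$ with constants $t_a$, and $S_0\phi=(t_1,t_2)^{\top}|\psi_0|^2$. Integration over $\Omega$ gives $t_1=t_2=0$, and then $\phi$ is an arbitrary constant vector. This proves the claim. Since the dimension is constant, the spaces $\cN_k(L)$ form a vector bundle.

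Define
$$
T(\psi^1,\psi^2,\phi)=(J\psi^2,\,-J\psi^1,\,i\sigma_2\bar\phi),\qquad
\Theta(\psi^1,\psi^2,\phi)=(\cI\psi^1,\,\cI\psi^2,\,-P\phi).
$$
Then $T$ is a time reversal, $\Theta$ is a unitary involution, and the two commute. Both map $\cH_k$ onto $\cH_{-k}$. The properties of $\psi_0$ give
$$
\psi_0^*(J\psi)=\overline{\psi_0^*\psi},\qquad \psi_0^*(\cI\psi)=P(\psi_0^*\psi).
$$
The map $\phi\mapsto i\sigma_2\bar\phi$ commutes with $S_0$, and $P$ anticommutes with $S_0$. Together with Lemma \ref{sym}, this shows that $T$ commutes with $X$, hence with $L$, and that
$$
X\Theta(\psi^1,\psi^2,\phi)=\big(-\cI Q\psi^1,\;-\cI Q\psi^2,\;P(S_0\phi-F)\big).
$$
So $\Theta$ maps $\cN_k(L)$ onto $\cN_{-k}(L)$.

Let $k\in\{0,\frac12\}^3$. If $k\ne0$, an element of $\cN_k(L)$ is determined by $\psi^1$ and $\psi^2$, and these are fixed by $\cI$ according to Lemma \ref{one}. Thus $\delta_k=1$. If $k=0$, the elements are $(0,0,\phi)$ with $\phi$ constant, and thus $\delta_0=-1$. By Lemma \ref{fk} the bundle $\cN_k(L)$ has strong index $1$.

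Now apply Theorem \ref{real} to $L$. We obtain an analytic gauge field such that $H_A$ commutes with a time reversal and $E_1(k)=E_2(k)=\lambda<E_3(k)$ for all $k$. As before, $\min E_3>\lambda$. The map \eqref{jet} is an isomorphism of the bundle $\cN_k(L)$ onto the bundle of ground states, and it intertwines the time reversals. Hence the bundle of ground states has $\nu=1$.\eproof

\section{Conclusion}

A periodic gauge field alone can localize a quantum particle in three dimensions. The resulting flat band can be the lowest one, isolated, and topologically nontrivial. Thus the absolute continuity theorem for magnetic Laplacians has no extension to general matrix potentials in any dimension $d\ge2$.

Several questions remain. The smallest size of a gauge field in $\R^3$ for which $H_A$ has an eigenvalue lies between $2$ and $8$. The case $N=2$, which models an electron with spin-orbit coupling, is the most interesting, and our construction does not reach it. The fields with a spectral gap are much larger, and we have made no attempt to minimize their size. An explicit lower bound for the gap would require tracking the constants in Lemmas \ref{one} and \ref{dil}.

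We do not know whether an isolated flat band of $H_A$ in $\R^3$ can have nonzero Chern numbers. By Theorem \ref{real}, it would be enough to find a system of the form \eqref{L}, not necessarily self-adjoint, whose Bloch solutions form such a bundle.

Finally, our examples are systems. They do not bear on the conjecture of absolute continuity for scalar operators with a variable principal part \cite{K1}, \cite{K2}.

\begin{thebibliography}{99}

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, Index theory for skew-adjoint Fredholm operators, Publ. Math. IH\'ES 37 (1969), 5--26.

\bibitem{BEWZ} S. Becker, M. Embree, J. Wittsten and M. Zworski, Mathematics of magic angles in a model of twisted bilayer graphene, Probab. Math. Phys. 3 (2022), 69--103.

\bibitem{BS} M.~Sh. Birman and T.~A. Suslina, The two-dimensional periodic magnetic Hamiltonian is absolutely continuous, Algebra i Analiz 9 (1997), no. 1, 32--48.

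\bibitem{D} L.~I. Danilov, On absolute continuity of the spectrum of a $d$-dimensional periodic magnetic Dirac operator, arXiv:0805.0399.

\bibitem{DG} G. De Nittis and K. Gomi, Classification of ``Quaternionic'' Bloch-bundles, Comm. Math. Phys. 339 (2015), 1--55.

\bibitem{FK} L. Fu and C.~L. Kane, Topological insulators with inversion symmetry, Phys. Rev. B 76 (2007), 045302.

\bibitem{FKM} L. Fu, C.~L. Kane and E.~J. Mele, Topological insulators in three dimensions, Phys. Rev. Lett. 98 (2007), 106803.

\bibitem{JR} R. Jackiw and C. Rebbi, Solitons with fermion number 1/2, Phys. Rev. D 13 (1976), 3398--3409.

\bibitem{K1} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016), 343--414.

\bibitem{K2} P. Kuchment, Analytic and algebraic properties of dispersion relations (Bloch varieties) and Fermi surfaces. What is known and unknown, arXiv:2304.01478.

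\bibitem{KL} P. Kuchment and S. Levendorskii, On the structure of spectra of periodic elliptic operators, Trans. Amer. Math. Soc. 354 (2002), 537--569.

\bibitem{LS} Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang and Z.-D. Song, Stable topology in exactly flat bands, arXiv:2603.12258.

\bibitem{LW} Y. Li and C. Wu, High-dimensional topological insulators with quaternionic analytic Landau levels, arXiv:1103.5422.

\bibitem{MCAF} A. Mallick, N. Chang, A. Andreanov and S. Flach, Anti-PT flatbands, arXiv:2108.01845.

\bibitem{PG} A. Parhizkar and V. Galitski, Zero flux localization: magic revealed, arXiv:2409.05942.

\bibitem{QHZ} X.-L. Qi, T.~L. Hughes and S.-C. Zhang, Topological field theory of time-reversal invariant insulators, Phys. Rev. B 78 (2008), 195424.

\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues I, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\bibitem{So} A.~V. Sobolev, Absolute continuity of the periodic magnetic Schr\"odinger operator, Invent. Math. 137 (1999), 85--112.

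\bibitem{TKV} G. Tarnopolsky, A.~J. Kruchkov and A. Vishwanath, Origin of magic angles in twisted bilayer graphene, Phys. Rev. Lett. 122 (2019), 106405.

\bibitem{T} L.~E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{WF} C. Weeks and M. Franz, Flat bands with non-trivial topology in three dimensions, arXiv:1111.1447.

\bibitem{W} E. Witten, Supersymmetry and Morse theory, J. Differential Geom. 17 (1982), 661--692.

\end{thebibliography}

\end{document}
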